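\documentclass[twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Higher-order non-classicality of attenuated optical fields:
Optimal criteria and exact measurement cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least mean number of pulses needed by any criterion to certify
nonclassical photocount statistics is determined in the limit of low
detection efficiency $\eta$. For every nonclassical photon-number
distribution with an exponentially bounded tail, this number grows as
$\eta^{-\nu}$. Both $\nu$ and the prefactor are found in closed form.
The possible exponents are exactly $2,3,4,\ldots$ and
$10/3,13/3,16/3,\ldots$. An explicit criterion reaches the optimum and
stays valid against drifting classical sources. For a field with Fano
factor $F<1$, the evidence per pulse is proved to lie between
$\eta^2(1-F)^2/4$ and $-\eta-\ln(1-\eta)$ at every efficiency and
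brightness. Fields post-selected from twin beams are shown to have
arbitrarily large exponents, including fractional ones.
\end{abstract}

\maketitle

Photon counting is among the oldest tools for showing that an optical
field is not a mixture of coherent states \cite{Glauber,Sudarshan}. A
Fano factor $F$ below one provides the best-known signature
\cite{Mandel,Short}. When it is absent, inequalities among higher
moments \cite{Lee,Agarwal} or among photocount probabilities
\cite{Klyshko,Simon} may still succeed. Pe\v{r}ina Jr., Mich\'alek and
Haderka \cite{PMH} compared five such families on fields post-selected
from a twin beam. They observed violations up to the fifth order in
moments and up to the ninth order in probabilities, and ranked the
families according to the experimental errors. Since then, the boundary
of the classical set has been described by tight inequalities
\cite{Innocenti,Kovtoniuk}, counting matrices \cite{Krishnaswamy} and
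linear programming \cite{Zonda}.

These descriptions decide whether known probabilities are nonclassical.
They do not give the least amount of data needed to establish it. The
difference matters under loss, which preserves the signs of moment
determinants \cite{Kiesel} but reduces the significance of particular
tests \cite{Lvovsky,Bohmann}. Here we replace the ranking of selected
criteria by an optimization over \emph{all} criteria. We solve it
completely for strong loss and give bounds valid for any loss. The
closest quantitative results known to us are those of Harremo\"es,
Johnson and Kontoyiannis \cite{HJK,HJK2} (see also \cite{Kavvadias}).
They relate the divergence of a thinned distribution from a
\emph{single} Poissonian distribution to its first non-Poissonian
moment. A proof of non-classicality has to exclude all Poissonian
mixtures at once.

We describe a non-vacuum field by the normally-ordered moments
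$m_n=\langle W^n\rangle$ of its integrated intensity $W$, i.e., by the
factorial moments of its photon number. Thus $F=1+(m_2-m_1^2)/m_1$.
Throughout, the photon-number generating function
$G(z)=\langle e^{(z-1)W}\rangle$ is assumed finite for some $z>1$.
Criterion I of order $l$ in Ref.~\cite{PMH} reads $m_l<m_1^l$.
Criteria II, III and IV compare in the same way the $l$-th moments of
photon number, intensity fluctuation and photon-number fluctuation
with their Poissonian values.

A coherent pulse of intensity $W$ gives $n$ counts with probability
\begin{equation}
 \Pi_n(W)=a_n\eta^n u^n e^{-\eta W}.
\label{povm}
\end{equation}
A photon-number-resolving (PNR) detector has $a_n=1/n!$ and $u=W$. An
array of $N$ equally illuminated on-off pixels has
$a_n=\binom{N}{n}N^{-n}$ and $u=(N/\eta)(e^{\eta W/N}-1)$
\cite{Sperling}. Noise entering before the loss is included in the
field, and dark counts are neglected. The photocount distribution is
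$p(n)=\langle\Pi_n(W)\rangle\equiv a_n\eta^n x_n$. In this notation,
Criterion V reads $x_lx_0^{l-1}<x_1^l$.

Classical distributions have the form $q(n)=\int\Pi_n\,dP$ with a
probability measure $P$ on $[0,\infty)$. In analogy with Bell tests
\cite{vanDam}, we define the evidence per pulse as
\begin{equation}
 S(\eta)=\inf_{q}D(p\|q),\qquad
 D(p\|q)=\sum_n p(n)\ln\frac{p(n)}{q(n)},
\label{S}
\end{equation}
where $q$ runs over the classical distributions.

The meaning of $S$ follows from standard sequential analysis
\cite{Wald,Zhang,Grunwald}. Consider procedures that watch successive
pulses and may stop to declare non-classicality. For any classical
source, the probability of ever doing so must not exceed
$\alpha\in(0,1)$. Let $L_\alpha$ be the infimum of the mean number of
pulses that such a procedure consumes on independent copies of the
examined field. Call a function $T(n)\ge0$ a \emph{score} if
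$\sum_nT(n)\Pi_n(W)\le1$ for all $W\ge0$, and put
$J(T)=\sum_np(n)\ln T(n)$. Jensen's inequality gives $J(T)\le S$. For
a bounded score with $J(T)>0$, we have
\begin{equation}
 \frac{\ln(1/\alpha)}{S}\le L_\alpha\le
 \frac{\ln(1/\alpha)+\ln\sup_nT(n)}{J(T)}.
\label{L}
\end{equation}

Indeed, let a procedure stop after $\tau$ pulses, with finite mean $L$
under $p$. A change of measure, Jensen's inequality and Wald's
identity give, for each classical $q$,
\[
 \alpha\ge{\rm E}_p\prod_{i\le\tau}\frac{q(n_i)}{p(n_i)}
 \ge e^{-LD(p\|q)} .
\]
This is the left inequality. For the right one, stop as soon as
\begin{equation}
 T(n_1)T(n_2)\cdots T(n_\tau)\ge1/\alpha .
\label{stop}
\end{equation}
For classical light this product is a non-negative supermartingale,
even when the intensities drift or are correlated between pulses. By
Ville's inequality it reaches $1/\alpha$ with probability at most
$\alpha$. Up to the stopping time it never exceeds $\sup_nT(n)/\alpha$,
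so Wald's identity completes the proof of Eq.~(\ref{L}).

The left inequality is not restricted to counting experiments. Suppose
that the density operator is a function of the total photon number, as
it is for a phase-randomized single mode. The attenuated state and the
classical states averaged over passive mode transformations can then
all be rebuilt from a PNR count by one and the same preparation. Hence
no measurement placed behind the loss, even a collective one, beats
the PNR bound. In this case $S$ equals the relative entropy of
non-classicality \cite{Ferrari} of the attenuated state.

To evaluate $S$, we first construct a classical field that imitates
the lowest moments. For $n=2r+\epsilon$ with $\epsilon\in\{0,1\}$, let
\begin{equation}
 H_n=\det\,(m_{i+i'+\epsilon})_{i,i'=0}^{r},
\end{equation}
so that $H_0=1$ and $H_1=m_1>0$. Let $j=2r+\epsilon\ge2$ be the first
index with $H_j\le0$. Let $\pi$ be the monic polynomial of degree $r$
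obeying $\langle W^{\epsilon+i}\pi(W)\rangle=0$ for $0\le i<r$. The
monic polynomial
\begin{equation}
 Q(W)=W^\epsilon\pi(W)^2
\label{Q}
\end{equation}
has degree $j$, is non-negative on $[0,\infty)$, and has mean value
$H_j/H_{j-2}$. Because $H_0,\ldots,H_{j-1}>0$, the Gauss ($\epsilon=0$)
or Gauss--Radau ($\epsilon=1$) quadrature provides a probability
measure $\sigma$ on $[0,\infty)$ that is carried by the zeros of $Q$
and reproduces $m_0,\ldots,m_{j-1}$ \cite{Krein,Szego}. As $m_1>0$, it
has an atom at some $W_0>0$, and all its moments $s_n$ are positive.
We define
\begin{equation}
 k=\min\{n:\,m_n\ne s_n\},\qquad \delta=m_k-s_k .
\label{k}
\end{equation}
If $H_j<0$, then $k=j$ and $\delta=H_j/H_{j-2}<0$. If $H_j=0$, then
$k>j$ and $\delta$ may have either sign.

Both $j$ and $k$ exist for every nonclassical photon-number
distribution. Otherwise all the $m_n$ would be moments of a probability
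measure $P$ on $[0,\infty)$, either by the Stieltjes theorem or with
$P=\sigma$. The equality $G(z)=\int e^{(z-1)W}dP$ would then hold near
$z=1$ and, by analyticity, on $[0,1]$. The distribution would thus be
classical.

Our main result is the following \emph{loss law}. It holds as
$\eta\to0$ for PNR detectors and for arrays with $N\ge k+1$. Write
$\phi(x,y)=x\ln(x/y)-x+y\ge0$. For $\delta<0$,
\begin{equation}
 S=a_k\,\phi(m_k,s_k)\,\eta^k+O\!\left(\eta^{k+1}|\ln\eta|\right),
\label{lawA}
\end{equation}
whereas for $\delta>0$,
\begin{equation}
 S=\frac32\left(\frac{a_{k-1}a_{k+1}^2\delta^4}{m_{k-1}}\right)^{1/3}
 \eta^{k+1/3}+O\!\left(\eta^{k+2/3}\right).
\label{lawB}
\end{equation}
Denoting the leading term by $C\eta^\nu$ in both cases, we have for
each fixed $\alpha$
\begin{equation}
 L_\alpha=\frac{\ln(1/\alpha)}{C\,\eta^{\nu}}\,[1+o(1)].
\label{cost}
\end{equation}

The optimum (\ref{cost}) is reached by an explicit rule, which we call
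\emph{Criterion VI}. Take a monic polynomial $R(W)=\sum_nR_nW^n$ of
degree $d$, non-negative on $[0,\infty)$, and a number
$\lambda\in(0,1]$. Use condition (\ref{stop}) with
\begin{equation}
 T(n)=1-\lambda\,\frac{a_d}{a_n}\,\eta^{d-n}R_n,\qquad n\le d,
\label{T}
\end{equation}
and $T(n)=1$ for $n>d$. According to Eq.~(\ref{povm}),
\[
 \sum_nT(n)\Pi_n(W)=1-\lambda a_d\eta^dR(u)e^{-\eta W}\le1,
\]
so $T$ is a score whenever it is non-negative. For $\delta<0$ we choose
\begin{equation}
 R=W^{k-j}Q,\qquad \lambda=1-m_k/s_k .
\label{RA}
\end{equation}
For $\delta>0$ we choose $\lambda=1-\eta$ and
\begin{equation}
 R=(W-w)^2W^{k-1-j}Q,\quad
 w^3=\frac{a_{k-1}\delta}{a_{k+1}m_{k-1}\eta^2}.
\label{RB}
\end{equation}
For example, a field with $F<1$ has $k=2$ and $s_2=m_1^2$. Its PNR
score is $T(0)=1-\lambda\eta^2m_1^2/2$, $T(1)=1+\lambda\eta m_1$ and
$T(2)=1-\lambda$. The coefficients may be taken from a model or from a
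separate pilot run. Errors in them affect the cost, but not the
validity, of the test.

We now prove Eqs.~(\ref{lawA})--(\ref{cost}). We bound $S$ from below
by $J(T)$ and from above by a suitable classical field. The measure $P$
of that field need not be normalized. If its mass is $Z$, then
$\ln Z\le Z-1$ gives
\begin{equation}
 S\le D(p\|q/Z)\le\sum_n\phi\big(p(n),q(n)\big).
\label{up}
\end{equation}

Two estimates are common to both cases. Put
$q_\sigma(n)=\int\Pi_n\,d\sigma\equiv a_n\eta^ny_n$. The function
$\Pi_n$ is a power series in $\eta W$ that starts with
$a_n(\eta W)^n$. Therefore $p(n)$, which is analytic at $\eta=0$, has
its $i$-th Taylor coefficient equal to $m_i$ times a constant fixed by
the detector. The same is true of $q_\sigma(n)$ with $s_i$ in place of
$m_i$. This gives
\begin{align}
 &x_n=m_n+O(\eta),\qquad y_n=s_n+O(\eta),\nonumber\\
 &x_n-y_n=O(\eta^{k-n})\quad\mbox{for } n\le k .
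\label{xy}
\end{align}

Next, the atom at $W_0$ guarantees
$-\ln q_\sigma(n)\le c\,n^2|\ln\eta|$ for all possible counts $n\ge1$
and small $\eta$, with a constant $c$. For $n>k$ we have
$n^2\le2n(n-1)\cdots(n-k)$. The mean of this falling product equals
$\eta^{k+1}m_{k+1}$ for a PNR detector and is not larger for an array.
Since $\phi(p,q)\le-p\ln q+q$ for $p\le1$, every $q\ge q_\sigma$ obeys
\begin{equation}
 \sum_{n>k}\phi\big(p(n),q(n)\big)\le\sum_{n>k}q(n)
 +O\!\left(\eta^{k+1}|\ln\eta|\right).
\label{tail}
\end{equation}

\emph{Integer exponents:} Let $\delta<0$ and insert $q=q_\sigma$ into
Eq.~(\ref{up}). By Eq.~(\ref{xy}), a term with $n<k$ equals
$a_n\eta^n\phi(x_n,y_n)=O(\eta^{2k-n})$, because $\phi$ vanishes
quadratically on the diagonal and $m_n>0$. The term with $n=k$ equals
$a_k\eta^k[\phi(m_k,s_k)+O(\eta)]$. This includes the case $m_k=0$, in
which $x_k=0$. Equation~(\ref{tail}) and
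$\sum_{n>k}q_\sigma(n)=O(\eta^{k+1})$ then give the upper bound in
Eq.~(\ref{lawA}).

The choice (\ref{RA}) has $d=k$, $T(k)=m_k/s_k$ and
$T(n)=1+O(\eta^{k-n})$ for $n<k$. It is thus a score for small $\eta$.
As $R$ vanishes on the support of $\sigma$, we have
$\sum_{n<k}R_nm_n=\sum_{n<k}R_ns_n=-s_k$. Expansion of the logarithms
with $n<k$ leaves
\begin{equation}
 J(T)=a_k\eta^k\left[\lambda s_k+m_k\ln\frac{m_k}{s_k}\right]
 +O(\eta^{k+1}).
\end{equation}
The bracket equals $\phi(m_k,s_k)$, which proves Eq.~(\ref{lawA}).

\emph{Fractional exponents:} For $\delta>0$, a classical source can
supply the missing part of the $k$-th moment by rare bright pulses.
With $w\propto\eta^{-2/3}$ from Eq.~(\ref{RB}), define
\begin{equation}
 A=a_{k+1}\delta\,w\,\eta^{k+1}
  =\frac{a_{k-1}\delta^2\eta^{k-1}}{m_{k-1}w^2}.
\label{A}
\end{equation}
The leading term of Eq.~(\ref{lawB}) is $3A/2$.

Add to $\sigma$ an atom of weight $\delta w^{-k}$ at $W=w$. As
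$\eta w=O(\eta^{1/3})$, this raises $y_n$ by
$\delta w^{n-k}[1+O(\eta^{1/3})]$ for $n\le k$. By Eq.~(\ref{xy}), the
new values $y_n'$ obey $y'_k-x_k=O(\eta^{1/3})$ and
\[
 y_n'-x_n=\delta w^{n-k}[1+O(\eta^{1/3})],\qquad n<k .
\]
We use $\phi(x,y)=(y-x)^2/(2x)+O(|y-x|^3)$ in Eq.~(\ref{up}). The terms
with $n\le k-2$ and $n=k$ are $O(\eta^{k+2/3})$. Within the same error,
the term with $n=k-1$ equals $A/2$. Finally, the mass entering
Eq.~(\ref{tail}) is
\[
 \delta w^{-k}a_{k+1}(\eta w)^{k+1}[1+O(\eta w)]+O(\eta^{k+1}),
\]
which is $A+O(\eta^{k+2/3})$. Hence $S\le3A/2+O(\eta^{k+2/3})$.

For the opposite bound put $U=W^{k-1-j}Q$. This monic polynomial of
degree $k-1$ vanishes on the support of $\sigma$, so
$\langle U\rangle=0$ and $\langle WU\rangle=\delta$. From
$R=w^2U-2wWU+W^2U$ and Eq.~(\ref{xy}) we get
$\sum_nR_nx_n=-2w\delta+O(\eta w^2)$. With $d=k+1$, it follows that
\begin{equation}
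 \sum_np(n)[T(n)-1]=2A+O(\eta^{k+2/3}).
\label{lin}
\end{equation}

To obtain $J(T)$, we subtract the terms $p(n)[T(n)-1-\ln T(n)]$. We
have $R_k=O(w)$, $R_{k-1}=w^2+O(w)$ and $R_n=O(w^2)$ for $n<k-1$. Thus
$T(k+1)=\eta$, $T(k)=1+O(\eta^{1/3})$ and
$T(n)=1+O(\eta^{k-n-1/3})$ for $n<k$. In particular, $T$ is a score for
small $\eta$. The subtracted term is $O(\eta^{k+1}|\ln\eta|)$ for
$n=k+1$, $O(\eta^{k+2/3})$ for $n=k$, and $O(\eta^{k+4/3})$ for
$n\le k-2$. For $n=k-1$ it equals, up to $O(\eta^{k+1})$,
\[
 \frac12\,a_{k-1}m_{k-1}\eta^{k-1}
 \left(\frac{a_{k+1}\eta^2w^2}{a_{k-1}}\right)^2=\frac A2 .
\]
So $J(T)=3A/2+O(\eta^{k+2/3})$, which proves Eq.~(\ref{lawB}).

In both cases $J(T)/S\to1$ and $\sup_nT(n)\to1$. The two sides of
Eq.~(\ref{L}) therefore agree asymptotically. This proves
Eq.~(\ref{cost}) and the optimality of Criterion VI.

Every exponent allowed by the loss law occurs. For $\mu>0$ and small
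$|\kappa|$, the function $e^{\mu(z-1)}+\kappa(z-1)^k/k!$ generates a
probability distribution. Its moments are Poissonian except for
$m_k=\mu^k+\kappa$. Negative $\kappa$ gives $\nu=k$ for any $k\ge2$.
Positive $\kappa$ gives $\nu=k+1/3$ for any $k\ge3$.

\emph{Arbitrary efficiency and brightness:} The loss law keeps the
field fixed while $\eta\to0$. Experiments such as that of
Ref.~\cite{PMH} register several counts per pulse and lie outside this
limit. For sub-Poissonian fields, however, the leading term of
Eq.~(\ref{lawA}) remains a rigorous lower bound. For a PNR detector,
any $0<\eta<1$ and any field with $F<1$, we prove
\begin{align}
 S(\eta)&\ge\frac{\eta^2}{2}\,\phi(m_2,m_1^2)\ge\frac{\eta^2(1-F)^2}{4},
\label{floor}\\
 S(\eta)&\le-\eta-\ln(1-\eta).
\label{ceil}
\end{align}
Inequality (\ref{ceil}) holds for all other fields as well. The last
expression in Eq.~(\ref{floor}) was obtained in Ref.~\cite{HJK} as a
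bound on the divergence from the Poissonian distribution of equal
mean. Inequality (\ref{floor}) strengthens that bound and extends it to
all classical fields.

We need an identity due to Yu \cite{Yu}. Let $f$ be a finitely
supported distribution with mean $\mu>0$, let $f_t$ result from it by
attenuation with transmissivity $t$, and put
$\hat f_t(n)=(n+1)f_t(n+1)/(t\mu)$. Then
\begin{equation}
 D(f_\eta\|{\rm Pois}_{\eta\mu})=\mu\int_0^\eta D(\hat f_t\|f_t)\,dt .
\label{Yu}
\end{equation}
It is verified by differentiating the left side, inserting
$t\,\partial_tf_t(n)=nf_t(n)-(n+1)f_t(n+1)$ and summing by parts.

For the $l$-photon state, $f_t$ and $\hat f_t$ are binomial with $l$
and $l-1$ trials. Jensen's inequality gives
\[
 D(\hat f_t\|f_t)\le\ln\sum_n\frac{\hat f_t(n)^2}{f_t(n)}
 =\ln\!\left[1+\frac{t}{l(1-t)}\right].
\]
The divergence (\ref{Yu}) is thus at most $\int_0^\eta t\,dt/(1-t)$ for
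every $l$ (compare \cite{Ruzankin}). Averaging over $l$ and using the
joint convexity of $D$, we arrive at Eq.~(\ref{ceil}).

To prove Eq.~(\ref{floor}), we absorb the loss into the field,
$m_n\to\eta^nm_n$, and set $\eta=1$. We first recall the optimality
condition for mixtures \cite{Lindsay}. Put $\Pi_n(\infty)=0$. The
functional $-\sum_np(n)\ln q(n)$ is lower semicontinuous on the compact
set of probability measures on $[0,\infty]$, and it is finite for
thermal light. It therefore has a minimizer $P_*$. This has no mass at
infinity, since removing such mass and renormalizing would lower the
functional. Let $q_*$ belong to $P_*$, and put $T_*=p/q_*$. Moving an
infinitesimal weight to the point $W$ cannot lower the functional, so
monotone convergence of the difference quotients gives
\begin{equation}
 h(W)\equiv\sum_nT_*(n)\Pi_n(W)\le1,\qquad W\ge0 .
\label{kkt}
\end{equation}
As $\int h\,dP_*=1$, equality holds for $P_*$-almost all $W$.

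It suffices to treat finitely supported $p$. Indeed, the normalized
truncations of a general $p$ have converging moments, and their
divergences from any fixed $q$ converge to $D(p\|q)$.

For $W$ with $h(W)=1$, the function $f^W(n)=T_*(n)\Pi_n(W)$ is a
finitely supported probability distribution, and
\begin{equation}
 p=\int f^W dP_*,\qquad S=\int D(f^W\|{\rm Pois}_W)\,dP_* .
\label{dec}
\end{equation}
The key point is that Eq.~(\ref{kkt}) controls its whole generating
function:
\begin{equation}
 \sum_nf^W(n)z^n=e^{W(z-1)}h(zW)\le e^{W(z-1)}
\label{gen}
\end{equation}
for all $z\ge0$. Equality at $z=1$ forces the mean of $f^W$ to be $W$.

Fix such a $W>0$, write $f=f^W$, and denote its second factorial moment
by $gW^2$, where $g$ depends on $W$. The mean of $\hat f_t$ is $tgW$.
By Eq.~(\ref{gen}), $\sum_nf_t(n)z^n\le e^{tW(z-1)}$. Jensen's
inequality then gives, for $z>0$,
\begin{align*}
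 D(\hat f_t\|f_t)&\ge tgW\ln z-\ln\sum_nf_t(n)z^n\\
 &\ge tW\,(g\ln z-z+1).
\end{align*}
For $z\to g$ the last expression becomes $tW\phi(g,1)$. Integration in
Eq.~(\ref{Yu}) yields
\begin{equation}
 D(f^W\|{\rm Pois}_W)\ge\tfrac12\,\phi(gW^2,W^2).
\end{equation}
Both sides vanish for $W=0$.

We insert this into Eq.~(\ref{dec}). Joint convexity of $\phi$ gives
$S\ge\frac12\phi(m_2,\int W^2dP_*)$. Moreover $\int W\,dP_*=m_1$, so
$\int W^2dP_*\ge m_1^2>m_2$. As $\phi(x,y)$ increases with $y$ for
$y\ge x$, the first inequality in Eq.~(\ref{floor}) follows. The second
one follows from $\phi(x,1)\ge(1-x)^2/2$ for $0\le x\le1$.

None of the constants can be improved. By Eq.~(\ref{lawA}), the first
bound in Eq.~(\ref{floor}) is asymptotically exact for every
sub-Poissonian field. The second is approached by Fock states with many
photons. A single photon saturates Eq.~(\ref{ceil}) as $\eta\to0$.

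By Eq.~(\ref{kkt}), $T_*$ is a score with $J(T_*)=S$. The mean time in
which a random walk with finite drift $S>0$ crosses a high level is
asymptotically that level divided by $S$ \cite{Gut}. Therefore, at any
efficiency and brightness,
\begin{equation}
 \lim_{\alpha\to0}\frac{L_\alpha}{\ln(1/\alpha)}=\frac1S
 \le\frac{4}{\eta^2(1-F)^2}.
\end{equation}

\emph{Criteria I--V:} The exponent $\nu$ belongs to the field, whereas
the order of a violated inequality depends on the inequality chosen.
The two are linked as follows: $\lceil\nu\rceil$ is the lowest degree
of a polynomial that is non-negative on $[0,\infty)$ and has a negative
mean value. Indeed, a non-negative polynomial of degree below $k$ has
the same mean for the field as for $\sigma$. For $\delta>0$, one of
degree $k$ has a larger mean. On the other hand, the polynomials
(\ref{RA}) and, for large $w$, (\ref{RB}) have negative means.

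Each of Criteria I--IV of order $l$ states that
$\langle c(W)\rangle<0$ for a polynomial $c$ of degree $l$ with
$c(m_1)=0$. Whenever the criterion is valid at the mean intensity
$m_1$, the polynomial $c(W)-c'(m_1)(W-m_1)$ is non-negative on
$[0,\infty)$. This is seen from two-point measures of mean $m_1$ with
vanishing weight at $W$. A violation of order $l$ thus shows that
$\nu\le l$. The fields that violate Criteria I in the third to fifth
orders in Ref.~\cite{PMH} also have $F<1$, and so all of them have
$\nu=2$.

An unnecessarily high order is expensive. With a PNR detector, $m_l$
and $x_l$ are estimated by averaging $n(n-1)\cdots(n-l+1)/\eta^l$ and
$l!\,{\bf 1}_{n=l}/\eta^l$, respectively. For $0<m_l<m_1^l$, both
variables have variance $l!\,m_l\eta^{-l}[1+O(\eta)]$. The variances
belonging to $m_1$, $x_1$ and $x_0$ are only $O(1/\eta)$. By linear
error propagation, Criteria I and V of order $l$ both need
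\begin{equation}
 \frac{l!\,m_l}{(m_1^l-m_l)^2}\,\eta^{-l}\,[1+o(1)]
\end{equation}
pulses for a violation by one standard deviation. This exceeds the cost
of Criterion VI by a factor of order $\eta^{\nu-l}$. For a
sub-Poissonian field, the factor is of order $\eta^{-3}$ for $l=5$ and
$\eta^{-7}$ for $l=9$.

\emph{Post-selected fields:} Large exponents arise in the scheme of
Ref.~\cite{PMH} itself. Consider a noiseless twin beam with $M$ modes
and $B$ mean photon pairs per mode. Keep the idler pulse when a PNR
detector of efficiency $0<\eta_{\rm s}<1$ registers one signal count.
The idler then holds one photon plus a thermal number of photons
distributed as for $M+1$ modes:
\begin{equation}
 G(z)=\frac{z}{[1-b(z-1)]^{M+1}},\qquad
 b=\frac{(1-\eta_{\rm s})B}{1+\eta_{\rm s}B}.
\end{equation}
Put $\theta=M/(1+b)$. Comparing generating functions, we find
\begin{equation}
 \langle f(W)\rangle=\int_0^\infty f(b\xi)\,
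 \frac{(\xi-\theta)\,\xi^{M-1}e^{-\xi}}{(M-\theta)\Gamma(M)}\,d\xi .
\label{twb}
\end{equation}

Let $\zeta_r$ be the smallest zero of the Laguerre polynomial
${\rm L}_r^{(M-1)}$. These zeros decrease strictly to zero, starting
with $\zeta_1=M$ and $\zeta_2=M+1-\sqrt{M+1}$. For $r=1,2,\ldots$ we
obtain
\begin{equation}
 \nu=\begin{cases}
 2r, & \zeta_{r+1}<\theta<\zeta_r,\\
 2r+4/3, & \theta=\zeta_{r+1}.
 \end{cases}
\label{stairs}
\end{equation}

To see this, recall that for the weight $\xi^{M-1}e^{-\xi}$ the minimum
of $\int\xi f^2/\int f^2$ over nonzero polynomials of degree at most
$r$ is $\zeta_{r+1}$ \cite{Szego}. For $\theta<\zeta_r$,
Eq.~(\ref{twb}) thus gives $\langle f^2\rangle>0$ whenever $\deg f<r$.
The identity
\begin{equation}
 \xi(\xi-\theta)=(\xi-\theta)^2+\theta(\xi-\theta)
\label{id}
\end{equation}
then gives $\langle Wf^2\rangle>0$. Hence $H_n>0$ for $n<2r$. If
$\theta>\zeta_{r+1}$, we have $H_{2r}<0$ and $\nu=2r$. If
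$\theta=\zeta_{r+1}$, we have $\langle Q\rangle=0$, and Eq.~(\ref{id})
shows that $\langle WQ\rangle>0$. Then $k=2r+1$ and $\delta>0$, which
completes the proof. In particular, the field with $F=1$ has
$\nu=10/3$.

Criteria I and II miss all these fields with $\nu>2$, in every order.
By Eq.~(\ref{twb}), the ratio
\begin{equation}
 \frac{m_{n+1}}{m_n}=b\left[M+n+1+\frac{\theta}{M+n-\theta}\right]
\end{equation}
is convex in $n$. For $\theta\le\zeta_2$ we have $m_2\ge m_1^2$, so the
ratio never decreases and $m_l\ge m_1^l$ for all $l$. The same
conclusion holds for the photon-number moments, which are positive
combinations of the $m_l$. For PNR detection, the ratios $x_n/x_0$
follow from $m_n$ by the replacements $b\to b/(1+\eta b)$ and
$\theta\to\theta(1+\eta b)$. Criterion V therefore also fails in every
order when $\theta(1+\eta b)\le\zeta_2$.

As an example, $M=b=1$ gives a photon-added thermal state of the kind
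analyzed in Ref.~\cite{Agarwal}. Its moments $m_0,\ldots,m_4$ are $1$,
$3$, $10$, $42$ and $216$. Hence $H_2=1$, $H_3=26$, $H_4=-28$ and
$s_4=244$. For PNR detection, Eq.~(\ref{lawA}) gives
\[
 S\simeq\left(\frac76-9\ln\frac{61}{54}\right)\eta^4
 \approx0.070\,\eta^4 .
\]
Criterion VI reaches this rate using only the counts $0,\ldots,4$, and
no measurement on the attenuated state does better.

In conclusion, we have found the exact asymptotic cost of certifying
nonclassical photon-number statistics under strong loss, together with
a criterion that attains it. The exponent of this cost defines an order
of non-classicality that does not refer to any chosen inequality. It is
always an integer or an integer plus one third. For sub-Poissonian
light, the Fano factor alone guarantees a rate of evidence at any
efficiency and brightness. The results are theoretical and concern the
counts of one beam. The corresponding laws for a fixed dark-count rate
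and for joint counts of several beams are left open.

\end{document}
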